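\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathbb K}
\newcommand{\Om}{\Omega}

\title{Poset representations via local subobjects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Krause has characterised the length categories that are equivalent to the
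  representations of a poset over a field. We give a short and elementary proof
  of his theorem, and of its refinement in which the endomorphism rings of the
  simple objects may vary. The main point is that a local object which embeds
  into a power of the distinguished object already embeds into a single copy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a \emph{length category}, that is, an essentially small abelian
category whose objects have finite length. The endomorphisms of its identity
functor form a commutative ring $Z(\A)$, the \emph{centre}, and their components
$z_X\colon X\to X$ are called \emph{central} endomorphisms. We call $\A$
\emph{connected} if $\A\neq0$ and $Z(\A)$ has no idempotent besides $0$ and $1$.
The \emph{ext-quiver} has a vertex $[S]$ for each isomorphism class of simple
objects and an arrow $[S]\to[T]$ whenever $\Ext^1(T,S)\ne0$. In the absence of
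oriented cycles its vertices form a poset, where $[S]\le[T]$ means that some
path leads from $[S]$ to $[T]$. An object $M$ \emph{subgenerates} $\A$ if every
object is a quotient of a subobject of $M^n$ for some $n$.

For a poset $P$ and a field $\K$, let $\rep(P,\K)$ be the category of functors
from $P^\op$ to finite dimensional $\K$-vector spaces. This note gives a simpler
proof of the following result \cite[Theorem~1.1]{Kr}.

\begin{thm}[Krause]\label{th:main}
  Let $\A$ be a connected length category. An equivalence
  $\A\simeq\rep(P,\K)$, for some poset $P$ and some field $\K$, exists if and
  only if $\A$ has the following properties.
  \begin{enumerate}
  \item[(L1)] There are no oriented cycles in the ext-quiver.
  \item[(L2)] Some object $M$ whose subobject lattice is distributive
    subgenerates $\A$.
  \item[(L3)] Every endomorphism of a simple object is central.
  \end{enumerate}
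  For any such equivalence, $\K$ is isomorphic to $Z(\A)$ and $P$ is isomorphic
  to the poset of isomorphism classes of simple objects.
\end{thm}

The theorem has forerunners for finite dimensional algebras. Feinberg \cite{Fe}
characterised incidence algebras in terms of faithful distributive modules.
Iovanov and Koffi \cite{IK} showed that a pointed algebra over an infinite field
is an incidence algebra precisely when it has a faithful multiplicity free
module, using deformations and the cohomology of posets. For length categories,
the only earlier proof that we know is the one in \cite{Kr}.

From \cite{Kr} we keep the plan: show that $M$ is multiplicity free, show that
its join-irreducible subobjects are projective generators, and apply Morita's
argument. The main work is the middle step. In \cite{Kr} it combines paths
obtained from radical filtrations, exact torsion functors onto Serre
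subcategories, and an estimate of $\Hom$-spaces by composition multiplicities. A
further argument with $\Ext$-groups determines the centre.

We replace all of this by one observation. A non-zero morphism from a local
object to $M$ has only one possible image (Lemma~\ref{le:image}). Thus a single
step of Gaussian elimination shows that each local subobject of $M^n$ embeds
into $M$. Generation follows at once, and projectivity follows from generation.
The same observation shows that the centre is a field. Acyclicity is needed just
once, to sort a composition series.

The argument also gives the refinement \cite[Theorem~1.2]{Kr}.

\begin{thm}[Krause]\label{th:refined}
  Let $\A$ be a length category satisfying \emph{(L1)}, let $M$ be as in
  \emph{(L2)}, and let $(M_x)_{x\in\Om}$ be its join-irreducible subobjects. Put
  $S_x=M_x/\rad M_x$ and assume:
  \begin{enumerate}
  \item[(M3)] Every endomorphism of $S_x$ lifts to an endomorphism of $M_x$, for
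    all $x\in\Om$.
  \end{enumerate}
  Then the $M_x$ represent the isomorphism classes of indecomposable projective
  objects, and the $S_x$ those of simple objects. For $G=\bigoplus_x M_x$, the
  functor $\Hom(G,-)$ is an equivalence from $\A$ to the category of finitely
  presented right $\End(G)$-modules. The conditions $M_x\subseteq M_y$,
  $\Hom(M_x,M_y)\ne0$, and $[S_x]\le[S_y]$ are equivalent.
\end{thm}

\section{Proofs}

Let $\A$ be a length category. Our tools are the Jordan--H\"older theorem, the
lemmas of Schur and Yoneda, and the Chinese remainder theorem.

\subsection*{Sorting a composition series}

An object is \emph{multiplicity free} if the factors of a composition series are
pairwise non-isomorphic. The first statement is part of \cite[Lemma~2.2]{Kr};
see \cite{IK} for modules. We prove it by the familiar device of exchanging
neighbouring factors.

\begin{lem}\label{le:sort}
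  If \emph{(L1)} holds, then an object $M$ with a distributive subobject lattice
  is multiplicity free.
\end{lem}

\begin{proof}
  Number the distinct composition factors $T_1,\dots,T_r$ of $M$ so that an
  arrow $[T_i]\to[T_j]$ forces $i<j$. Choose a composition series
  $0=U_0\subset\dots\subset U_l=M$, with $U_k/U_{k-1}\cong T_{i_k}$, for which
  $(i_1,\dots,i_l)$ is lexicographically least. Suppose that $i_k\ge i_{k+1}$
  for some $k$. Then $\Ext^1(T_{i_{k+1}},T_{i_k})=0$, so
  \[U_{k+1}/U_{k-1}\cong T_{i_k}\oplus T_{i_{k+1}}.\]
  If $i_k>i_{k+1}$, replacing $U_k$ by the preimage of the second summand gives
  a smaller sequence. If $i_k=i_{k+1}$, the two summands and the diagonal
  violate the distributive law. Hence $i_1<\dots<i_l$.
\end{proof}

\subsection*{Local subobjects}

An object $L$ is \emph{local} if it has exactly one maximal subobject $\rad L$;
we put $\Top L=L/\rad L$. Then $\rad L$ contains every proper subobject, so $L$
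is not a sum of proper subobjects, and each non-zero quotient of $L$ is local
with the same top. A non-zero object that is not local is the sum of two maximal
subobjects. Thus `local' and `join-irreducible' mean the same, and by induction
on length every object is a finite sum of local subobjects.

In this subsection $M$ is a multiplicity free object. Let $(M_x)_{x\in\Om}$ be
its local subobjects and $S_x=\Top M_x$. We order $\Om$ by setting $x\le y$ if
$M_x\subseteq M_y$.

\begin{lem}\label{le:image}
  Let $x\in\Om$.
  \begin{enumerate}
  \item Every subobject $U\subseteq M$ with composition factor $S_x$ contains
    $M_x$. In particular, the $S_x$ are pairwise non-isomorphic and $\Om$ is
    finite.
  \item If $L$ is local with top $S_x$, then every non-zero morphism $L\to M$
    has image $M_x$. In particular, a morphism $L\to M$ with image in $\rad M_x$
    is zero.
  \end{enumerate}
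\end{lem}

\begin{proof}
  (1) As $S_x$ occurs in $U$, it does not occur in $M/U$. It does occur in every
  non-zero quotient of $M_x$, so the map $M_x\to M/U$ vanishes.

  (2) The image is a local subobject of $M$ with top $S_x$, so (1) applies.
\end{proof}

\begin{prop}\label{pr:key}
  Suppose that $M$ subgenerates $\A$ and satisfies \emph{(M3)}.
  \begin{enumerate}
  \item Every local subobject of $M^n$ is isomorphic to some $M_x$.
  \item Every object is a quotient of a finite direct sum of objects $M_x$.
  \item Every $M_x$ is projective.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Let $L\subseteq M^n$ be local. Fix a non-zero component $f\colon L\to M$
  of the inclusion, with image $M_x$. Any non-zero component $g$ has the same
  image by Lemma~\ref{le:image}, so $f$ and $g$ both induce isomorphisms
  $\Top L\to S_x$. These differ by an automorphism of $S_x$, which lifts to some
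  $\alpha\in\End(M_x)$. Now $g-\alpha f$ has image in $\rad M_x$, and therefore
  $g=\alpha f$. Thus all components vanish on $\Ker f$. This means $\Ker f=0$,
  so $L\cong M_x$.

  (2) Every object is a quotient of some $U\subseteq M^n$, and $U$ is a finite
  sum of local subobjects. Apply (1).

  (3) It suffices to split any epimorphism $p\colon X\to M_x$. As $M_x$ is
  local, (2) provides a morphism $u\colon M_y\to X$ such that $pu$ is an
  epimorphism. Comparing tops gives $y=x$. So $pu$ is an epimorphic endomorphism
  of a finite length object, and hence invertible.
\end{proof}

\subsection*{Representations of posets}

We record the standard facts behind the easy direction of Theorem~\ref{th:main}.
Let $P$ be a poset and $\K$ a field. The constant representation $C$ has value
$\K$ everywhere and identity maps. Its subobjects correspond to the downward
closed subsets of $P$. Let $Q_x\subseteq C$ be the one belonging to
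$\{w\mid w\le x\}$. Yoneda's lemma gives $\Hom(Q_x,V)\cong V(x)$ for every
representation $V$. So for finite $P$, each $V$ in $\rep(P,\K)$ is a quotient of
a finite direct sum of objects $Q_x$. Let $E_x$ be the simple representation
with value $\K$ at $x$ and $0$ elsewhere.

\begin{lem}\label{le:rep}
  If $\rep(P,\K)$ is a length category, then it satisfies \emph{(L1)--(L3)}, and
  $x\mapsto[E_x]$ is an isomorphism from $P$ to the poset of isomorphism classes
  of simple objects.
\end{lem}

\begin{proof}
  Any $n$ elements of $P$ can be listed so that $x_j\not\le x_i$ for $i<j$, and
  then the subobjects $Q_{x_1}+\dots+Q_{x_i}$ of $C$ increase strictly. So the
  length of $C$ bounds $n$, and $P$ is finite. Hence $C$ subgenerates, and its
  subobject lattice is a lattice of sets. This gives (L2). The simple objects
  are therefore the composition factors $E_x$ of $C$. Their endomorphisms are
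  scalars, which gives (L3).

  Consider an extension $0\to E_x\to V\to E_y\to0$. Unless $x<y$, we have
  $V(w)=0$ for all $w<y$, so any lift to $V(y)$ of $1\in E_y(y)$ defines a
  splitting. If $y$ covers $x$, then placing $\K$ at $x$ and $y$, joined by the
  identity, and $0$ elsewhere gives a non-split extension. Thus (L1) holds, and
  the order given by paths is that of $P$.
\end{proof}

\subsection*{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  The conditions are necessary by Lemma~\ref{le:rep}. Conversely, assume
  (L1)--(L3). Then $M$ is multiplicity free by Lemma~\ref{le:sort}. It satisfies
  (M3), since $z_{M_x}$ lifts $z_{S_x}$ for $z\in Z(\A)$. So
  Lemma~\ref{le:image} and Proposition~\ref{pr:key} apply.

  \emph{The centre.} The maps $Z(\A)\to\End(S_x)$ are surjective, so their
  kernels are maximal ideals. An element $z$ of all these kernels sends each
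  $M_x$ into $\rad M_x$. It then vanishes on each $M_x$ by Lemma~\ref{le:image},
  and on every object by Proposition~\ref{pr:key}(2). By the Chinese remainder
  theorem $Z(\A)$ is a finite product of fields. As $\A$ is connected,
  $\K=Z(\A)$ is a field.

  \emph{Morphisms.} By Lemma~\ref{le:image}, a morphism $f\colon M_x\to M$ maps
  into $M_x$. Choose $z\in\K$ inducing the same endomorphism of $S_x$ as $f$.
  Then $f-z_{M_x}$ has image in $\rad M_x$, so it is zero. Thus $\Hom(M_x,M_y)$
  has the inclusion as a $\K$-basis if $x\le y$, and vanishes otherwise.

  \emph{The equivalence.} What remains is Morita's argument. For $X\in\A$ let
  $FX$ be the representation $x\mapsto\Hom(M_x,X)$ of $\Om$, with maps given by
  restriction. The functor $F$ is exact, and $FM_x=Q_x$ by the previous step.
  Every $X$ has a presentation $G_1\to G_0\to X\to0$ by finite direct sums of
  objects $M_x$, so $FX$ lies in $\rep(\Om,\K)$. The map
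  \[\Hom(X,Y)\longrightarrow\Hom(FX,FY)\]
  is bijective for $X=M_x$ by Yoneda's lemma. It is then bijective for all $X$,
  since both sides turn the presentation into a left exact sequence. Finally,
  every object of $\rep(\Om,\K)$ is the cokernel of a morphism between finite
  direct sums of objects $Q_x$. This morphism has the form $Fu$, and its
  cokernel is $F(\Coker u)$. Hence $F\colon\A\to\rep(\Om,\K)$ is an equivalence.

  For the last assertion let $\A\simeq\rep(P,\K')$ be any equivalence.
  Lemma~\ref{le:rep} identifies $P$. The composite
  $\K'\to Z(\A)\to\End(E_x)=\K'$ is the identity, and the second map is
  injective because $Z(\A)$ is a field. So $\K'\cong Z(\A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:refined}]
  Again Lemmas~\ref{le:sort} and~\ref{le:image} and Proposition~\ref{pr:key}
  apply. So the $M_x$ are pairwise non-isomorphic local projectives, and every
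  simple object is isomorphic to exactly one $S_x$. An indecomposable projective
  maps onto some $S_x$, hence onto $M_x$, and is then isomorphic to $M_x$. The
  argument given for $F$ shows that $\Hom(G,-)$ is an equivalence, with the free
  module $\End(G)$ in the role of the $Q_x$.

  By Lemma~\ref{le:image}, $\Hom(M_x,M_y)\ne0$ if and only if $x\le y$. A
  non-split extension of $S_y$ by $S_x$ is local with top $S_y$, and so is a
  quotient of the projective $M_y$. Then $S_x$ occurs in $M_y$, and $x\le y$ by
  the same lemma. Conversely, suppose that $y$ covers $x$, and let $U$ be the
  sum of all $M_w$ with $w<y$ and $w\neq x$. None of these contains $M_x$, so
  $S_x$ does not occur in $U$. Since $\rad M_x\subseteq U$ and
  $\rad M_y=U+M_x$, the local object $M_y/U$ is a non-split extension of $S_y$
  by $S_x$. Hence $x\le y$ if and only if $[S_x]\le[S_y]$.
\end{proof}

\section{Remarks}

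We add three comments on the argument.

\begin{rem}
  Acyclicity and distributivity enter the proof of sufficiency only through
  Lemma~\ref{le:sort}, and the constant representation is multiplicity free. So
  in Theorem~\ref{th:main} one may replace (L1) and (L2) by the single condition
  that some multiplicity free object subgenerates $\A$. This is the counterpart
  for length categories of the criterion in \cite{IK}.
\end{rem}

\begin{rem}
  Proposition~\ref{pr:key} implies that local subobjects of projective objects
  are projective. Algebras with this property are Bautista's \emph{locally
  hereditary} algebras, and the property is an intermediate step in \cite{IK} as
  well. The estimate \cite[Lemma~2.3]{Kr} that we avoid is close to Gabber's
  argument for the existence of projective generators
  \cite[Proposition~2.14]{De}.
\end{rem}

\begin{rem}
  Two supplements in \cite{Kr} are not treated here: the reformulation of
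  Theorem~\ref{th:refined} in terms of sheaves of division rings
  \cite[Corollary~1.3]{Kr}, and the extension to infinite posets \cite[\S4]{Kr},
  which goes beyond length categories.
\end{rem}

\end{document}
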